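\documentclass[reqno,12pt]{amsart}
\usepackage[english]{babel}
\usepackage{amsfonts,amsmath,amsthm,amssymb,mathrsfs,mathtools,bm,enumitem,a4wide}
\usepackage[colorlinks,citecolor=green,linkcolor=red]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\LL}{\mathscr L}
\newcommand{\HH}{\mathscr H}
\newcommand{\DIFF}{\mathrm D}
\newcommand{\Lap}{\boldsymbol{\Delta}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\rmc}{\mathrm c}
\newcommand{\rmloc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\defeq}{\vcentcolon=}
\newcommand{\mres}{\mathbin{\vrule height 1.6ex depth 0pt width 0.13ex\vrule height 0.13ex depth 0pt width 1.3ex}}
\newcommand{\fr}{\penalty-20\null\hfill$\blacksquare$}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
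\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Hessian--Schatten variation and minima of convex functions]{Functions with bounded Hessian--Schatten variation: density via minima of convex functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ambrosio, Brena and Conti that continuous piecewise linear (CPWL) functions are dense in energy for the $1$-Hessian--Schatten variation in every dimension. No adapted mesh is needed. We approximate the target by a minimum of finitely many convex functions, and replace each of these by a maximum of tangent planes. The energy of a CPWL function is the total variation of its Laplacian. Only the positive part of the Laplacian has to be estimated, and taking a minimum does not add to it.
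\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Many inverse problems in imaging and in supervised learning are treated by minimizing a functional of the form
\[
f\mapsto \lambda\,\mathcal E(\nu(f),y)+\mathcal R(f),
\]
in which
\begin{itemize}
\item $\nu(f)\in\RR^N$ collects finitely many linear measurements of the unknown $f$,
\item the loss $\mathcal E$, weighted by $\lambda>0$, compares them with the data $y\in\RR^N$,
\item $\mathcal R$ is a convex regularizer.
\end{itemize}
Representer theorems \cite{Boyer,BC} build minimizers out of extremal points of $\{\mathcal R\le1\}$, which makes it important to know these points.

The regularizer considered here is the $1$-Hessian--Schatten variation $|\DIFF^2_1f|(\Omega)$ of \cite{ACU}, where $\Omega\subseteq\RR^d$ is open. For smooth $f$ it is the integral of the sum of the absolute values of the eigenvalues of $\nabla^2f$, and its natural domain is Demengel's space of functions with bounded Hessian \cite{Dem}. The study of its extremal points leads to an approximation problem: is every function of finite energy a limit of continuous piecewise linear (CPWL) functions whose energies converge to its own? The answer was obtained in two stages.
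\begin{enumerate}[label=\roman*)]
\item Ambrosio, Aziznejad, Brena and Unser \cite{AABU} conjectured that this holds on the unit cube, and proved it for $d=2$. They also showed that the conjecture makes every extremal point a limit of CPWL extremal points.
\item Ambrosio, Brena and Conti \cite{ABC} proved the conjecture for every $d$. They interpolate a $C^2$ target on a triangulation that follows, cube by cube, the eigenvectors of the Hessian. Most of their argument goes into joining the differently rotated lattices in a single Delaunay triangulation whose simplexes are uniformly non-degenerate. To our knowledge, this is the only proof available for $d\ge3$.
\end{enumerate}

In this note we prove the density theorem of \cite{ABC} without constructing such a triangulation. We now outline the argument, and then say where its ingredients come from.

\subsection*{Density of CPWL functions}
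The main result is Theorem~\ref{thm:main}, which concerns $C^2$ targets and is \cite[Theorem 2.2]{ABC}. It yields Theorem~\ref{thm:convex}, on targets of finite energy in a bounded convex set; the case of the cube is \cite[Theorem 2.4]{ABC}. Write $\Lap$ for the distributional Laplacian. For a CPWL function $u$ and a $C^2$ function $w$ one has
\[
|\DIFF^2_1u|=2(\Lap u)^+-\Lap u,\qquad |\nabla^2w|_1=2\tr(\nabla^2w)^+-\Delta w.
\]
The Laplacian passes to the limit under uniform convergence. So it is enough to find $u$ close to $w$ such that $(\Lap u)^+$ is, in a weak sense, not much larger than $\tr(\nabla^2w)^+$. This is done in three parts.

\medskip\noindent\textbf{Part 1} (Section~\ref{sec:min}). If $u=\min_iv_i$, with $v_i$ convex and piecewise affine, then the new folds created by the minimum are concave. Hence $(\Lap u)^+$ is controlled by the measures $\Lap v_i$ on the contact sets $\{u=v_i\}$.

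\medskip\noindent\textbf{Part 2} (Section~\ref{sec:convexify}). On a ball, $w$ is close to the minimum of finitely many convex functions $h_i$, each with Laplacian at most $\tr(\nabla^2w)^++\eps$ on its contact set. Each $h_i$ is the sum of $w$ and an explicit polynomial, which cancels the negative part of $\nabla^2w$ at one point.

\medskip\noindent\textbf{Part 3} (Section~\ref{sec:proof}). We replace $h_i$ by a maximum $v_i$ of finitely many tangent planes, take $u=\min_iv_i$, and integrate by parts. The location of the tangency points is irrelevant, provided that $v_i$ is uniformly close to $h_i$.

\subsection*{Relation to earlier work}
The computation of the energy of a CPWL function from the rank-one jumps of its gradient is known \cite{ACU,AABU}. The comparison of $|\DIFF_1^2f|$ with the Laplacian appears in \cite[Section 3]{ABC}, where it serves to study the extremality of cones. The inequality of Part 1 is an elementary, piecewise affine form of Kato's inequality \cite{Kato,BP}. Writing a function as an infimum of smooth functions that touch it from above is a basic device in the theory of semiconcave functions \cite{CS}; see \cite{KV} for approximation by finite minima, and \cite{Ov} for max--min formulas for CPWL functions. Our contribution is the choice of the functions $h_i$ and the way it is combined with the one-sided estimate. This replaces the alignment of meshes with the Hessian, which is used in \cite{AABU,ABC} and, earlier and for a different energy in the plane, by Fu and Scott \cite{FS}.

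\section{Preliminaries}
We fix the notation and record a standard smoothing lemma. Throughout, $d\ge1$, $\LL^d$ is the Lebesgue measure and $\HH^{d-1}$ is the $(d-1)$-dimensional Hausdorff measure.

\subsection{Schatten norms}
For $S\in\RR^{d\times d}$, we denote by $|S|_1$ the sum of the singular values and by $|S|_\infty$ the largest one. These two norms are dual to each other. If $S$ is symmetric, we write $S=S^+-S^-$, where $S^\pm\ge0$ are obtained by replacing each eigenvalue by its positive or negative part. Then
\begin{equation}\label{eq:trace}
|S|_1=\tr S^++\tr S^-=2\tr S^+-\tr S.
\end{equation}
In particular, $\tr S^\pm=(|S|_1\pm\tr S)/2$ depends continuously on $S$.

\subsection{Hessian--Schatten total variation}
\begin{defn}
For $\Omega\subseteq\RR^d$ open and $f\in L^1_\rmloc(\Omega)$, set
\[
|\DIFF^2_1f|(\Omega)\defeq\sup\bigg\{\int_\Omega f\sum_{i,k=1}^d\partial_i\partial_k\Phi_{i,k}\dd\LL^d:\ \Phi\in C^\infty_\rmc(\Omega)^{d\times d},\ |\Phi|_\infty\le1\text{ in }\Omega\bigg\}.
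\]
\end{defn}

As a supremum of continuous linear functionals, this quantity is lower semicontinuous in $L^1_\rmloc(\Omega)$. If it is finite, Riesz's theorem shows that the distributional Hessian $\DIFF\nabla f$ is a finite measure. Whenever $\DIFF\nabla f=S\mu$, with $\mu$ a positive Radon measure and $S$ a locally $\mu$-integrable matrix field, duality gives
\begin{equation}\label{eq:polar}
|\DIFF^2_1f|=|S|_1\,\mu
\end{equation}
on open sets (see \cite[Section 3.1]{AABU}), and we regard $|\DIFF^2_1f|$ as this measure. For instance, $|\DIFF^2_1w|=|\nabla^2w|_1\LL^d$ when $w$ is of class $C^2$.

The next lemma is the usual dilation argument. It is needed only to pass from Theorem~\ref{thm:main} to Theorem~\ref{thm:convex}.

\begin{lemma}\label{lem:smooth}
Let $\Omega\subseteq\RR^d$ be open, bounded and convex, and let $f\in L^1_\rmloc(\Omega)$ satisfy $|\DIFF^2_1f|(\Omega)<\infty$. Then $f\in L^1(\Omega)$, and there are $w_k\in C^\infty(\RR^d)$ such that
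\[
w_k\to f\text{ in }L^1(\Omega)\qquad\text{and}\qquad\limsup_k|\DIFF^2_1w_k|(\Omega)\le|\DIFF^2_1f|(\Omega).
\]
\end{lemma}
\begin{proof}
Assume that $0\in\Omega$ and take $t_k\in(0,1)$ with $t_k\to1$, so that $t_k\bar\Omega$ is a compact subset of $\Omega$. Let $\rho_k$ be standard mollifiers with radii smaller than $\dist(t_k\bar\Omega,\partial\Omega)$. The function $x\mapsto(\rho_k\ast f)(t_kx)$ is smooth near $\bar\Omega$, hence it agrees on $\Omega$ with some $w_k\in C^\infty(\RR^d)$. By a change of variables, \eqref{eq:polar} and Fubini's theorem,
\[
|\DIFF^2_1w_k|(\Omega)=t_k^{2-d}\int_{t_k\Omega}|\rho_k\ast\DIFF\nabla f|_1\dd\LL^d\le t_k^{2-d}\,|\DIFF^2_1f|(\Omega).
\]
Translations and dilations act continuously on $L^1$. Thus $w_k\to f$ in $L^1_\rmloc(\Omega)$, and the convergence holds in $L^1(\Omega)$ once we know that $f\in L^1(\Omega)$.

To check this, apply twice the $L^1$ Poincar\'e inequality of the bounded convex set $\Omega$. It gives affine functions $a_k$ such that $(w_k-a_k)$ is bounded in $L^1(\Omega)$. Then $(a_k)$ is bounded in $L^1(B)$ for a ball $B\Subset\Omega$, and therefore in $L^1(\Omega)$, since affine functions form a finite-dimensional space. So $(w_k)$ is bounded in $L^1(\Omega)$, and Fatou's lemma applies.
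\end{proof}

\section{Density of CPWL functions}
We use the same notion of CPWL function as \cite{ABC}.

\begin{defn}\label{def:cpwl}
A continuous function on an open set $\Omega\subseteq\RR^d$ belongs to ${\rm CPWL}(\Omega)$ if it is affine on each set $P_k\cap\Omega$, for some locally finite cover $\{P_k\}$ of $\RR^d$ by $d$-dimensional simplexes, any two of which are disjoint or intersect in a common face.
\end{defn}

\begin{theorem}\label{thm:main}
Let $w\in C^2(\RR^d)$. There are functions $u_j\in{\rm CPWL}(\RR^d)$ that converge to $w$ locally uniformly and satisfy
\[
\lim_{j\to\infty}|\DIFF^2_1u_j|(\Omega)=|\DIFF^2_1w|(\Omega)
\]
for every bounded open set $\Omega\subseteq\RR^d$ with $\LL^d(\partial\Omega)=0$.
\end{theorem}

The proof is given in Section~\ref{sec:proof}, and rests on one lemma from each of Sections~\ref{sec:min} and~\ref{sec:convexify}. We first deduce the statement for non-smooth targets. For $\Omega=(0,1)^d$ it is the conjecture of \cite{AABU}.

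\begin{theorem}\label{thm:convex}
Let $\Omega\subseteq\RR^d$ be open, bounded and convex, and let $f\in L^1_\rmloc(\Omega)$ satisfy $|\DIFF^2_1f|(\Omega)<\infty$. There are $f_k\in{\rm CPWL}(\Omega)$ such that $f_k\to f$ in $L^1(\Omega)$ and $|\DIFF^2_1f_k|(\Omega)\to|\DIFF^2_1f|(\Omega)$.
\end{theorem}
\begin{proof}
Take $w_k$ from Lemma~\ref{lem:smooth}. The boundary of a convex set is negligible, so Theorem~\ref{thm:main} provides $f_k\in{\rm CPWL}(\RR^d)$ with $|f_k-w_k|\le1/k$ on $\Omega$ and $|\DIFF^2_1f_k|(\Omega)\le|\DIFF^2_1w_k|(\Omega)+1/k$. Then $f_k\to f$ in $L^1(\Omega)$ and $\limsup_k|\DIFF^2_1f_k|(\Omega)\le|\DIFF^2_1f|(\Omega)$. Lower semicontinuity completes the proof.
\end{proof}

\begin{rem}
The approximants of \cite{ABC} are nodal interpolants on uniformly non-degenerate Delaunay triangulations, and the construction of these meshes is of independent interest. Such properties are not part of the density theorems, and we do not claim them for our approximants.\fr
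\end{rem}

\subsection{Minima of convex piecewise affine functions}\label{sec:min}
The following lemma shows that gluing convex functions by a minimum adds nothing to the positive part of the Laplacian.

\begin{lemma}\label{lem:min}
Let each of $v_1,\dots,v_N$ be the maximum of finitely many affine functions on $\RR^d$, and let $u\defeq\min_iv_i$. Then $u\in{\rm CPWL}(\RR^d)$. Moreover, $\Lap u$ and $\Lap v_i$ are Radon measures, $\Lap v_i\ge0$, and
\begin{align}
|\DIFF^2_1u|&=2(\Lap u)^+-\Lap u,\label{eq:energy}\\
(\Lap u)^+&\le\sum_{i=1}^N\Lap v_i\mres\{u=v_i\}.\label{eq:kato}
\end{align}
\end{lemma}
\begin{proof}
Consider the finitely many hyperplanes of the form $\{a=b\}$, where $a$ and $b$ are among the affine functions involved, together with the hyperplanes $\{x_k=n\}$ for $1\le k\le d$ and $n\in\ZZ$. They cut $\RR^d$ into a locally finite family of compact convex polytopes that meet face to face. No difference $a-b$ changes sign on such a polytope, so $u$ and all the $v_i$ are affine on it. The barycentric subdivision of these polytopes is a cover as in Definition~\ref{def:cpwl}.

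Let $\psi$ be one of $u,v_1,\dots,v_N$, and let $F$ range over the $(d-1)$-dimensional faces of the polytopes, with unit normals $\nu_F$. As $\psi$ is continuous, the jump of the piecewise constant field $\nabla\psi$ across $F$ is parallel to $\nu_F$. Therefore
\[
\DIFF\nabla\psi=\sum_FJ_F(\psi)\,\nu_F\otimes\nu_F\,\HH^{d-1}\mres F,\qquad \Lap\psi=\sum_FJ_F(\psi)\,\HH^{d-1}\mres F,
\]
where, for any $x$ in the relative interior of $F$,
\begin{equation}\label{eq:jump}
J_F(\psi)=\lim_{t\searrow0}\frac{\psi(x+t\nu_F)+\psi(x-t\nu_F)-2\psi(x)}{t}.
\end{equation}
Distinct faces overlap in $\HH^{d-1}$-null sets and $|\nu_F\otimes\nu_F|_1=1$. Hence \eqref{eq:polar} gives $|\DIFF^2_1u|=|\Lap u|$, which is \eqref{eq:energy}.

By convexity, $J_F(v_i)\ge0$ for all $i$. Given $x$ in the relative interior of $F$, choose $k$ with $u(x)=v_k(x)$. Since $u\le v_k$ everywhere, \eqref{eq:jump} yields $J_F(u)\le J_F(v_k)$. Thus
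\[
J_F(u)^+\le\sum_{i:\ u(x)=v_i(x)}J_F(v_i),
\]
and \eqref{eq:kato} follows by integrating in $x$ and summing over $F$.
\end{proof}

\subsection{Construction of the convex functions}\label{sec:convexify}
We next approximate $w$ by a minimum of convex functions with small Laplacian on their contact sets.

\begin{lemma}\label{lem:convexify}
Let $w\in C^2(\RR^d)$, let $K\subseteq\RR^d$ be a closed ball and let $\eps>0$. There are $h_1,\dots,h_N\in C^2(\RR^d)$, convex on $K$, such that the function $h\defeq\min_ih_i$ and the compact sets $E_i\defeq K\cap\{h=h_i\}$ satisfy:
\begin{enumerate}[label={\rm\roman*)}]
\item\label{it:close} $w\le h\le w+\eps$ on $K$;
\item\label{it:lap} $\Delta h_i\le\tr(\nabla^2w)^++\eps$ on $E_i$;
\item\label{it:null} $\LL^d(E_i\cap E_k)=0$ for $i\ne k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Set $H\defeq\nabla^2w$ and $\delta\defeq\eps/(2d)$. Since $H$ is bounded and uniformly continuous on $K$, there is $L>0$ such that
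\begin{equation}\label{eq:modulus}
|H(x)-H(z)|_\infty\le\delta+L|x-z|^2\qquad\text{for all }x,z\in K.
\end{equation}
For $z\in K$, define the polynomial
\[
g_z(x)\defeq\frac12\big(H(z)^-+\delta\,\Id\big)(x-z)\cdot(x-z)+\frac L4|x-z|^4.
\]
It satisfies $g_z(z)=0$ and $g_z(x)\ge\delta|x-z|^2/2$, and its Hessian is
\begin{equation}\label{eq:hessg}
\nabla^2g_z(x)=H(z)^-+\big(\delta+L|x-z|^2\big)\Id+2L\,(x-z)\otimes(x-z).
\end{equation}
By \eqref{eq:modulus} and \eqref{eq:hessg}, $\nabla^2(w+g_z)\ge H(z)+H(z)^-\ge0$ on $K$, so $w+g_z$ is convex on $K$. Taking the trace in \eqref{eq:hessg}, we also find
\[
\Delta(w+g_z)(x)-\tr H(x)^+=\tr H(z)^--\tr H(x)^-+\frac\eps2+(d+2)L|x-z|^2.
\]
As $\tr H^-$ is uniformly continuous on $K$, there is $r>0$ such that the right-hand side is at most $\eps$ whenever $x,z\in K$ and $|x-z|<r$.

Let $\tau\defeq\min\{\eps,\delta r^2/2\}$. The open sets $\{g_z<\tau\}$, $z\in K$, cover $K$. Choose a finite subcover, corresponding to distinct points $z_1,\dots,z_N$, and set $h_i\defeq w+g_{z_i}$. On $K$ we have $0\le h-w=\min_ig_{z_i}<\tau$, which gives~\ref{it:close}. If $x\in E_i$, then $g_{z_i}(x)<\tau$, so that $|x-z_i|<r$, and~\ref{it:lap} follows. Finally, for $i\ne k$ the polynomial $g_{z_i}-g_{z_k}$ does not vanish at $z_i$. Its zero set, which contains $E_i\cap E_k$, is therefore negligible.
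\end{proof}

\subsection{Proof of the main result}\label{sec:proof}
We write $\|\varphi\|_{C^2}$ for the sum of the supremum norms of $\varphi$ and of its partial derivatives of order one and two.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{Step 1}: construction of $u_j$. Fix $j\ge1$ and apply Lemma~\ref{lem:convexify} with $K\defeq\bar B_j(0)$ and $\eps\defeq1/j$. Since the sets $E_i$ are compact, there are $\theta_i\in C^\infty_\rmc(\RR^d;[0,1])$, equal to $1$ on open sets $U_i\supseteq E_i$, such that
\begin{equation}\label{eq:theta}
\sum_{i=1}^N\int_{K\setminus E_i}\theta_i\,|\Delta h_i|\dd\LL^d\le\eps.
\end{equation}
The continuous function $h_i-h$ is positive on the compact set $K\setminus U_i$. We can therefore choose $\eta\in(0,\eps]$ so small that $h_i>h+\eta$ on $K\setminus U_i$ for every $i$, and also
\begin{equation}\label{eq:eta}
\eta\sum_{i=1}^N\int|\Delta(\varphi\theta_i)|\dd\LL^d\le\eps\|\varphi\|_{C^2}\qquad\text{for all }\varphi\in C^\infty_\rmc(\RR^d).
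\end{equation}

For $y\in K$, the tangent plane $x\mapsto h_i(y)+\nabla h_i(y)\cdot(x-y)$ lies below $h_i$ on $K$, by convexity, and above $h_i-\eta$ near $y$. By compactness, the maximum $v_i$ of finitely many of these planes satisfies
\begin{equation}\label{eq:v}
h_i-\eta\le v_i\le h_i\qquad\text{on }K.
\end{equation}
We define
\[
u_j\defeq\min_{1\le i\le N}v_i,
\]
which belongs to ${\rm CPWL}(\RR^d)$ by Lemma~\ref{lem:min}. On $K$ we have $h-\eta\le u_j\le h$, hence $|u_j-w|\le1/j$ by item~\ref{it:close} of Lemma~\ref{lem:convexify}. In particular, $u_j\to w$ locally uniformly. Moreover, $v_i\ge h_i-\eta>h\ge u_j$ on $K\setminus U_i$, so that
\begin{equation}\label{eq:contact}
\theta_i=1\qquad\text{on }K\cap\{u_j=v_i\}.
\end{equation}

\medskip\noindent\textbf{Step 2}: the positive part of the Laplacian. Let $\varphi\in C^\infty_\rmc(\RR^d)$ be nonnegative and supported in $K$. Then
\begin{align*}
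\int\varphi\dd(\Lap u_j)^+
&\le\sum_i\int\varphi\theta_i\dd\Lap v_i=\sum_i\int v_i\,\Delta(\varphi\theta_i)\dd\LL^d&&\text{by \eqref{eq:kato}, \eqref{eq:contact}}\\
&\le\sum_i\int h_i\,\Delta(\varphi\theta_i)\dd\LL^d+\eps\|\varphi\|_{C^2}&&\text{by \eqref{eq:eta}, \eqref{eq:v}}\\
&=\sum_i\int\varphi\theta_i\,\Delta h_i\dd\LL^d+\eps\|\varphi\|_{C^2}\\
&\le\sum_i\int_{E_i}\varphi\,\Delta h_i\dd\LL^d+2\eps\|\varphi\|_{C^2}&&\text{by \eqref{eq:theta}.}
\end{align*}
Items~\ref{it:lap} and~\ref{it:null} of Lemma~\ref{lem:convexify} now give
\begin{equation}\label{eq:positive}
\int\varphi\dd(\Lap u_j)^+\le\int\varphi\Big(\tr(\nabla^2w)^++\frac1j\Big)\dd\LL^d+\frac2j\|\varphi\|_{C^2}.
\end{equation}

\medskip\noindent\textbf{Step 3}: convergence of the energy. Fix a nonnegative $\varphi\in C^\infty_\rmc(\RR^d)$. Estimate \eqref{eq:positive} holds for all large $j$, while $\int\varphi\dd\Lap u_j=\int u_j\Delta\varphi\dd\LL^d$ tends to $\int\varphi\,\Delta w\dd\LL^d$. By \eqref{eq:energy} and \eqref{eq:trace},
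\[
\limsup_j\int\varphi\dd|\DIFF^2_1u_j|\le\int\varphi\,\big(2\tr(\nabla^2w)^+-\Delta w\big)\dd\LL^d=\int\varphi\,|\nabla^2w|_1\dd\LL^d.
\]
Let $\Omega$ be bounded and open with $\LL^d(\partial\Omega)=0$. Using functions $\varphi$ with values in $[0,1]$, equal to $1$ on $\bar\Omega$ and with supports shrinking to $\bar\Omega$, we obtain
\[
\limsup_j|\DIFF^2_1u_j|(\Omega)\le\int_{\bar\Omega}|\nabla^2w|_1\dd\LL^d=|\DIFF^2_1w|(\Omega).
\]
Lower semicontinuity gives $\liminf_j|\DIFF^2_1u_j|(\Omega)\ge|\DIFF^2_1w|(\Omega)$, and the theorem is proved.
\end{proof}

\begin{rem}
The saddle $w(x)=(x_1^2-x_2^2)/2$ illustrates why no direction has to be prescribed. Dropping the terms containing $\delta$ and $L$, we have $w(x)+g_z(x)=x_1^2/2-z_2x_2+z_2^2/2$. If the points $z$ and the tangency points range over $s\ZZ^2$, with $s>0$, the min--max formula produces $\psi(x_1)-\psi(x_2)$, where $\psi(t)\defeq\max_{a\in s\ZZ}(at-a^2/2)$. This function is affine on the cells of a grid aligned with the eigenvectors of $\nabla^2w$. Its convex folds come from the maximum and its concave folds from the minimum.\fr
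\end{rem}

\end{document}
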